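\documentclass[10pt,twoside]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,urlcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\bbk}{\mathbf{K}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\scp}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
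\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{A direct proof of the correspondence between singular\\
Hermitian--Einstein monopoles and stable pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Charbonneau and Hurtubise showed that Hermitian--Einstein monopoles with Dirac singularities on the product of a circle and a Riemann surface are classified by polystable pairs, made of a holomorphic bundle on the surface and a meromorphic automorphism. We give a short proof of their theorem that takes only linear elliptic theory for granted. A single continuity argument produces the monopole together with its asymptotics. No heat flow, nonlinear boundary value problem or removable singularity theorem for connections is used.
\end{abstract}

\section{Introduction}
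In the work of Kapustin and Witten \cite{KW}, a Dirac singularity of a monopole on the product of an interval and a Riemann surface $\Sigma$ performs a Hecke transform on a holomorphic bundle over $\Sigma$. When the interval is replaced by a circle, the successive transforms compose to a meromorphic automorphism of the bundle. Charbonneau and Hurtubise proved in \cite{CH} that the bundle and the automorphism determine the monopole, and that stability decides which of them occur. Our purpose is to give a simpler proof of this result.

Let $\Sigma$ be compact and connected, with a Hermitian metric of area form $\omega$, and let $S^1=\R/T\Z$. Give $S^1\times\Sigma$ the product metric and the volume form $dv=dt\wedge\omega$. Fix points $p_j=(t_j,z_j)$, $j=1,\ldots,N$, with the $z_j$ distinct, and choose the origin of the circle so that $0<t_j<T$. The $t_j$ may coincide. On $Y=(S^1\times\Sigma)\setminus\{p_1,\ldots,p_N\}$ we consider a Hermitian bundle $E$ of rank $n$, a unitary connection $\nabla$ and a skew-Hermitian endomorphism $\phi$ solving the \emph{HE--Bogomolny equation}
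\begin{equation}\label{eqn:HEB}
F_\nabla-iC\omega=*\nabla\phi
\end{equation}
for some real constant $C$. An HE-monopole is a solution that has at each $p_j$ a singularity of Dirac type, with integer weights $\vec k_j=(k_{j1}\geq\cdots\geq k_{jn})$. In the notation of \cite{CH}, put $\tr(\vec k_j)=\sum_ak_{ja}$ and
\[\bbk=\bigl((\vec k_1,z_1),\ldots,(\vec k_N,z_N)\bigr),\qquad \vec t=(t_1,\ldots,t_N,T).\]

\begin{theorem}[Charbonneau--Hurtubise]\label{thm:main}
Let $\MM^{ir}_{k_0}$ be the set of isomorphism classes of irreducible $\U(n)$ HE-monopoles with weight $\vec k_j$ at $p_j$ and degree $k_0$ on $\{0\}\times\Sigma$. Scattering around the circle is a bijection from $\MM^{ir}_{k_0}$ to the set $\MM_s(\Sigma,k_0,\bbk,\vec t)$ of isomorphism classes of $\vec t$-stable pairs $(\EE,\rho)$, where
\begin{itemize}
\item $\EE$ is a holomorphic bundle on $\Sigma$ of rank $n$ and degree $k_0$,
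\item $\rho$ is an automorphism of $\EE$ away from the $z_j$ which near $z_j$ equals $F_j(z)\diag_a((z-z_j)^{k_{ja}})G_j(z)$ for some invertible holomorphic $F_j,G_j$. In particular, the divisor of $\det\rho$ is $\sum_j\tr(\vec k_j)z_j$.
\end{itemize}
The same map is a bijection from the reducible HE-monopoles to the pairs that are $\vec t$-polystable and not $\vec t$-stable.
\end{theorem}

The proof in \cite{CH} rests on three substantial nonlinear results. The solution comes from Simpson's theorem \cite{Simpson} on non-compact K\"ahler manifolds, which in turn needs the heat flow on an exhaustion, the Donaldson functional and the Uhlenbeck--Yau theorem on weak subbundles \cite{UY}. Its behaviour at $p_j$ is found by solving a second problem, Donaldson's Dirichlet problem \cite{DonaldsonBoundary} on a four-ball. Finally, the correspondence of Kronheimer \cite{Kronheimer} and Pauly \cite{Pauly} between Dirac singularities and instantons on the four-ball gives the form of $\rho$. Mochizuki and Yoshino \cite{MY} later found simple criteria for a singularity to be of Dirac type, again by means of the Dirichlet problem. Combining their work with Simpson's theorem gives the shortest route we know of, which Mochizuki follows for flat tori in \cite{Mochizuki}. Yoshino's extension \cite{Yoshino} to fibred three-folds also passes through the Dirichlet problem, and the results of Norbury \cite{Norbury} and He--Walpuski \cite{HW} for an interval also use Simpson's theorem.

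We use none of these results. Three things make this possible.
\begin{itemize}
\item The Hopf map serves only as a coordinate chart in which to measure H\"older norms. We solve the equation once, among metrics that are $C^{2,\gamma}$ in these charts, and such metrics have Dirac asymptotics automatically. There is no singularity to remove.
\item Stability enters through one exact identity for the resolvent $\sigma(\sigma+h)^{-1}$ of the unknown metric $h$. For well chosen $\sigma$, the resolvents of a degenerating sequence converge to a destabilising projection. As $\Sigma$ is a curve, the regularity of the limit follows from the Cauchy transform.
\item Of a given monopole we use little more than the bound $|\phi|=O(1/R)$, where $R$ is the distance to the singularities. One Chern--Weil formula gives both polystability and uniqueness. That $\rho$ has the right exponents is then a formal consequence of existence and uniqueness.
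\end{itemize}

Several ingredients are borrowed. The general plan, a continuity method obstructed by a subbundle, is that of Uhlenbeck and Yau, and we start the path as in L\"ubke--Teleman \cite{LT}. Up to duality and a weight, our perturbed equation is a case of the one studied on compact K\"ahler manifolds by Wang, Yang and Yau \cite{WYY}. The identities of Section \ref{sec:metrics} are reductions of standard ones \cite[\S3]{Simpson}. The use of the Hopf map goes back to Kronheimer, while the frame of Section \ref{sec:Hopf} and the growth estimate of Lemma \ref{lemma:moderate} are in \cite{MY}. The gradient estimate uses Donaldson's rescaling \cite{DonaldsonSurfaces,DonaldsonBoundary}, and ends with an argument on subharmonic matrices which C.~Li, J.~Li and X.~Zhang \cite{LLZ} used for the Monge--Amp\`ere equation. We prove all that we need of these.

Section 2 sets up the definitions and the local formulae. Section 3 goes from monopoles to polystable pairs, and Section 4 shows that this map is bijective.

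\section{Definitions}
\subsection{Dirac singularities}
In a holomorphic coordinate $z$ the metric of $\Sigma$ is $\alpha|dz|^2$. Near a singular point we always use coordinates $(t,z)$ centred at that point, with $z$ chosen so that $\alpha=1+O(|z|^2)$. We set $R=(t^2+|z|^2)^{1/2}$ there, and extend $R$ to a smooth positive function on $Y$. In a small ball about the point, let $U_+$ be the complement of the half-axis $\{z=0,t\leq0\}$ and $U_-$ the complement of $\{z=0,t\geq0\}$.

\begin{definition}\label{def:Dirac}
The singularity is of \emph{Dirac type} with weight $(k_1,\ldots,k_n)$ if $E$ has unitary frames $f^\pm$ on $U_\pm$, related by $f^-_a=(z/|z|)^{k_a}f^+_a$, in which
\[\phi=\frac{i}{2R}\diag(k_1,\ldots,k_n)+O(1),\qquad \nabla(R\phi)=O(1).\]
\end{definition}

The definition in \cite{CH} uses the geodesic distance $R'$. This makes no difference, since $R'/R=1+O(R^2)$ and $d(R'/R)=O(R)$. Two solutions are \emph{isomorphic} if a unitary isomorphism over $Y$ intertwines their connections and their Higgs fields $\phi$. The weights are the limits of the eigenvalues of $-2iR\phi$, so they depend only on the isomorphism class. A solution is \emph{irreducible} if no proper non-zero subbundle is preserved by $\nabla$ and $\phi$.

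\subsection{The equation for a Hermitian metric}\label{sec:metrics}
Call a bundle on $Y$ \emph{holomorphic} if its transition functions are independent of $t$ and holomorphic in $z$. The components of (\ref{eqn:HEB}) involving $dt$ say that $\nabla_t-i\phi$ commutes with $\nabla_{\bar z}$, so the frames killed by both operators make $E$ holomorphic. If $H$ is the Gram matrix of such a frame, then
\begin{equation}\label{eqn:Chern}
\nabla=d+\tfrac12H^{-1}\del_tH\,dt+H^{-1}\del_zH\,dz,\qquad 2i\phi=H^{-1}\del_tH.
\end{equation}
Conversely, any metric $H$ on a holomorphic bundle defines by (\ref{eqn:Chern}) a pair $(\nabla,\phi)$ for which the two operators commute. Writing $F_\Sigma\,\omega$ for the curvature along $\Sigma$, the remaining component of (\ref{eqn:HEB}) is $M(H)=-2C$, where
\begin{equation}\label{eqn:M}
M(H):=2i(F_\Sigma-\nabla_t\phi)=-\del_t(H^{-1}\del_tH)-4\alpha^{-1}\del_{\bar z}(H^{-1}\del_zH).
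\end{equation}

Fix a metric $K$, with its $\nabla$ and $\phi$, and define on $E$ and on $\End(E)$
\[D=(\del_t,\;2\alpha^{-1/2}\del_{\bar z}),\qquad D'=(\nabla_t+i\phi,\;2\alpha^{-1/2}\nabla_z).\]
Norms and products below are summed over the two components, and do not depend on the coordinate $z$. For a self-adjoint endomorphism $s$ we have $D's=(Ds)^*$, so $Ds$ controls both $\nabla s$ and $[\phi,s]$. The formal adjoint of $D'$ is $D'^*(u_1,u_2)=-\del_tu_1-2\alpha^{-1}\del_{\bar z}(\alpha^{1/2}u_2)$, and it satisfies $D'^*(su)=sD'^*u-Ds\cdot u$. On functions, $-D'^*D'$ is the Laplacian $\Delta=\del_t^2+4\alpha^{-1}\del_z\del_{\bar z}$.

If $H=Kh$ is a second metric, its operator $D'$ on $E$ is that of $K$ plus $h^{-1}D'h$. Hence
\begin{equation}\label{eqn:change}
M(H)=M(K)+D'^*(h^{-1}D'h).
\end{equation}
Multiplying by $h$ and taking the trace gives
\begin{equation}\label{eqn:trace}
\Delta\tr h=\tr\bigl(h(M(K)-M(H))\bigr)+|h^{-1/2}D'h|^2.
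\end{equation}
Next let $\pi$ be the orthogonal projection onto a holomorphic subbundle $V$, so that $(D\pi)\pi=0$. For a holomorphic section $v$ of $V$ we have $M(K)v=D'^*D'v$ and $M(K|_V)v=D'^*(\pi D'v)=\pi M(K)v-D\pi\cdot(D'\pi)v$. Therefore
\begin{equation}\label{eqn:Gauss}
\tr M(K|_V)=\tr(\pi M(K))-|D\pi|^2.
\end{equation}

\subsection{Scattering and bundle pairs}\label{sec:pairs}
Let $E$ be a holomorphic bundle on $Y$, let $\EE_t$ be its restriction to $\{t\}\times\Sigma$, and set $\EE=\EE_0$. Inside $[0,T]\times\Sigma$, let $Y_-$ be the complement of the segments $[t_j,T]\times\{z_j\}$ and $Y_+$ the complement of the segments $[0,t_j]\times\{z_j\}$. \emph{Scattering} is parallel transport for $\del_t$. Scattering forwards from $t=0$ identifies $E$ with the pull-back of $\EE$ over $Y_-$, and scattering backwards from $t=T$ does so over $Y_+$. The transition from the first identification to the second is the monodromy $\rho$ around the circle, a holomorphic automorphism of $\EE$ away from the $z_j$.

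Conversely, any such $(\EE,\rho)$ defines a bundle $E$ by gluing. Isomorphisms of bundles $E$ correspond to isomorphisms of bundles $\EE$ that intertwine the monodromies. Holomorphic subbundles $V\subset E$ correspond to subbundles $\VV\subset\EE$ that are $\rho$-invariant away from the $z_j$.

We call $(\EE,\rho)$ a \emph{bundle pair} if $\rho$ is meromorphic at each $z_j$. The Smith normal form then gives $\rho=F\diag_a(z^{k_{ja}})G$ near $z_j$, with $F,G$ holomorphic and invertible and with exponents unique up to order. These exponents, which may be zero, make up the \emph{type} $\bbk$ of the pair. An invariant subbundle of a bundle pair is again a bundle pair.

\begin{definition}
The \emph{$\vec t$-degree} and \emph{$\vec t$-slope} of a bundle pair are
\[\delta_{\vec t}(\EE,\rho)=\deg\EE-\frac1T\sum_jt_j\ord_{z_j}(\det\rho),\qquad \mu_{\vec t}(\EE,\rho)=\frac{\delta_{\vec t}(\EE,\rho)}{\rank\EE}.\]
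The pair is \emph{$\vec t$-stable} if all its proper non-zero invariant subbundles have smaller $\vec t$-slope, and \emph{$\vec t$-polystable} if it is a direct sum of $\vec t$-stable pairs with a common $\vec t$-slope.
\end{definition}

\subsection{Hopf charts}\label{sec:Hopf}
Let $E$ come from a bundle pair, and consider a singular point with exponents $k=\diag(k_1,\ldots,k_n)$. The Smith form provides holomorphic frames $e^\pm$ on $U_\pm$ with $e^-_a=z^{k_a}e^+_a$. Pull back to a punctured ball in $\C^2$ by
\[t=|w_1|^2-|w_2|^2,\qquad z=2w_1w_2.\]
Then $R=|w|^2$, the sets $U_+$ and $U_-$ become $\{w_1\neq0\}$ and $\{w_2\neq0\}$, and
\begin{equation}\label{eqn:frame}
e_a:=w_1^{k_a}e^+_a=(2w_2)^{-k_a}e^-_a
\end{equation}
is a frame on the whole punctured ball. We call the ball, with this frame, a \emph{Hopf chart}. Its Lebesgue measure pushes forward to a constant multiple of $R^{-1}dt\,dx\,dy$, where $z=x+iy$, and so is comparable to the finite measure
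\[d\nu:=R^{-1}dv.\]
On pulled-back functions,
\begin{equation}\label{eqn:chain}
\del_{\bar w_1}=w_1\del_t+2\bar w_2\del_{\bar z},\qquad \del_{\bar w_2}=-w_2\del_t+2\bar w_1\del_{\bar z},
\end{equation}
and both $\xi:=w_1\del_{w_1}-w_2\del_{w_2}$ and $\bar\xi$ act as $R\del_t$. As the change of frame (\ref{eqn:frame}) is holomorphic in $w$, the formulae (\ref{eqn:chain}) also apply to an endomorphism $s$ written in the frame $e$. In particular,
\begin{equation}\label{eqn:norms}
|\del_{\bar w_1}s|^2+|\del_{\bar w_2}s|^2=R\bigl(|\del_ts|^2+4|\del_{\bar z}s|^2\bigr),\quad\text{which is comparable to }R|Ds|^2.
\end{equation}

An \emph{ordinary chart} is a coordinate ball with compact closure in $Y$, together with a holomorphic frame. We fix one small Hopf chart at each $p_j$ and finitely many ordinary charts, such that the concentric balls of half the radius cover $S^1\times\Sigma$. An endomorphism or a Hermitian form on $E$ is of class $\CC^{m,\gamma}$, or $\WW^{1,2}$, if its matrix is of class $C^{m,\gamma}$, or $W^{1,2}$, in every chart, \emph{the origins of the Hopf charts included}. Fix $0<\gamma<1$.

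\begin{definition}
A smooth metric on $E$ is \emph{regular} if it is of class $\CC^{2,\gamma}$ and its matrix is positive definite at the origin of each Hopf chart.
\end{definition}

For example, let $H_0$ be any metric that makes the frames $e$ orthonormal near the origins. Such a \emph{model metric} exists because $|w_1|^2=(R+t)/2$ and $|w_2|^2=(R-t)/2$ are functions on $Y$. The next lemma lets us treat $Y$ as if it were compact.

\begin{lemma}\label{lemma:local}
In the real coordinates and the frame of any chart,
\begin{equation}\label{eqn:local}
-R\,M(H)=\sum g^{lm}\del_l(H^{-1}\del_mH)+\sum b^mH^{-1}\del_mH+b^0.
\end{equation}
The scalars $g^{lm},b^m$ and the matrix $b^0$ are of class $C^{1,1}$ and independent of $H$. The matrix $(g^{lm})$ is Hermitian and non-negative, and its real part is positive definite.
\end{lemma}

\begin{proof}
In an ordinary chart this is (\ref{eqn:M}). In a Hopf chart, write $H$ and $H_+$ for the Gram matrices of $e$ and $e^+$. By (\ref{eqn:chain}) and its conjugate,
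\[\sum_m\del_{\bar w_m}(H_+^{-1}\del_{w_m}H_+)=R\bigl(\del_t(H_+^{-1}\del_tH_+)+4\del_{\bar z}(H_+^{-1}\del_zH_+)\bigr),\]
and the left side transforms by conjugation under holomorphic changes of frame. The endomorphism $\psi:=2iR\phi$ has matrix $H_+^{-1}\xi H_+$ in the frame $e^+$. Since $H=\bar w_1^kH_+w_1^k$, its matrix in the frame $e$ is
\begin{equation}\label{eqn:psi}
\psi=H^{-1}\xi H-k.
\end{equation}
Finally $R\del_t(2i\phi)=R^{-1}\bar\xi\psi-tR^{-2}\psi$. Substituting in (\ref{eqn:M}), we find
\[-R\,M(H)=\alpha^{-1}\sum_m\del_{\bar w_m}(H^{-1}\del_{w_m}H)+(1-\alpha^{-1})\bigl(R^{-1}\bar\xi\psi-tR^{-2}\psi\bigr).\]
This has the form (\ref{eqn:local}). The coefficients of $\del_{\bar w_l}(H^{-1}\del_{w_m}H)$ form the Hermitian matrix $\alpha^{-1}\delta^{lm}+(1-\alpha^{-1})\bar\xi^l\xi^m/|w|^2$, whose eigenvalues are $1$ and $\alpha^{-1}$. This gives the properties of $(g^{lm})$. The terms in the coefficients that are not smooth are products of the smooth function $1-\alpha^{-1}=O(|w|^4)$ with functions that are smooth for $w\neq0$ and homogeneous of degree $0$, $-1$ or $-2$. Such products are $C^{1,1}$.
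\end{proof}

Taking $H=e^u$ on the trivial line bundle shows that $R\Delta$ is given in every chart by a uniformly elliptic operator with Lipschitz coefficients. For a real scalar operator $P$ of this kind on a ball $B$, we use the following facts from \cite[Theorems 6.2, 8.8, 9.11, 9.19, 9.20]{GT}. If $u\in W^{1,2}$ and $Pu$ lies in $L^p$ with $2\leq p<\infty$, or in $C^{0,\gamma}$, then $u$ lies locally in $W^{2,p}$, or in $C^{2,\gamma}$, with the usual interior estimates. Higher regularity holds where the coefficients are smooth. If $u\geq0$ is $C^{1,1}$ and $Pu\geq-cu$, then on the half ball $u$ is bounded by a constant times $\int_Bu$. Applied in all charts, the last fact gives, for functions of class $\CC^{1,1}$,
\begin{equation}\label{eqn:mean}
u\geq0,\quad R\Delta u\geq-cu\qquad\Longrightarrow\qquad\sup_Yu\leq c'\int_Yu\,d\nu,
\end{equation}
where $c'$ depends on $c$ but not on $u$.

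\section{From monopoles to polystable pairs}
\subsection{The bundle pair of a monopole}
Let $E$ be a holomorphic bundle on $Y$. Near a singular point, let $H_\pm$ be the Gram matrices of a metric $H$ in the frames on $U_\pm\subset Y_\pm$ given by any holomorphic frames of $\EE$ near $z_j$. We call $H$ \emph{moderate} if, at each singular point and for some $c$, the matrices $H_+,H_+^{-1}$ are $O(R^{-c})$ on $\{t\geq0\}$ and $H_-,H_-^{-1}$ are $O(R^{-c})$ on $\{t\leq0\}$.

The restriction of a moderate metric to a holomorphic subbundle is moderate. A metric that is bounded, with bounded inverse, in the Hopf charts is moderate, because $R/2\leq|w_1|^2\leq R$ for $t\geq0$ and $R/2\leq|w_2|^2\leq R$ for $t\leq0$.

\begin{lemma}\label{lemma:moderate}
If $(E,\nabla,\phi)$ solves (\ref{eqn:HEB}) and $|\phi|=O(1/R)$, then its metric is moderate and its monodromy is meromorphic.
\end{lemma}

\begin{proof}
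A non-zero solution of $(\nabla_t-i\phi)v=0$ satisfies $\bigl|\del_t\log|v|\bigr|\leq c/R$. For a fixed small $\tau$, the integral of $1/R$ along the segment from $(\pm\tau,z)$ to $(t,z)$, where $\pm t\geq0$, is at most $\log(1/R(t,z))+O(1)$. So the metric is moderate. On $t=0$ we have $H_-=\rho^*H_+\rho$, whence $\rho$ grows at most like a power of $1/|z|$.
\end{proof}

We write $\HH(E,\nabla,\phi)=(\EE,\rho)$ for the resulting bundle pair. Its type is determined at the end of Section \ref{sec:equivalence}.

\subsection{Degree and stability}
For a metric $H$ on the bundle $E$ of a bundle pair, set
\[\Theta(H)=M(H)-\lambda,\qquad \lambda=\frac{4\pi\,\mu_{\vec t}(\EE,\rho)}{\Vol(\Sigma)}.\]

\begin{lemma}\label{lemma:degree}
Let $K$ be moderate, with $|\Theta(K)|$ integrable. Then $\int_Y\tr\Theta(K)\,dv=0$. If $\VV\neq0$ is an invariant subbundle and $\pi_V$ is the orthogonal projection onto the corresponding $V\subset E$, then
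\begin{equation}\label{eqn:CW}
4\pi T\rank(\VV)\bigl(\mu_{\vec t}(\VV,\rho)-\mu_{\vec t}(\EE,\rho)\bigr)=\int_Y\tr\bigl(\pi_V\Theta(K)\bigr)dv-\int_Y|D\pi_V|^2dv.
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi_r=\chi(R/r)$, where $\chi$ is smooth and non-decreasing, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. We claim that for every bundle pair and every moderate metric $H$,
\begin{equation}\label{eqn:degree}
\lim_{r\to0}\int_Y\chi_r\tr M(H)\,dv=4\pi T\,\delta_{\vec t}(\EE,\rho).
\end{equation}
For a model metric $H_0$, the traces of the two terms on the right of (\ref{eqn:M}) are $O(R^{-2})$, hence integrable. The first integrates to zero on each circle that misses the $p_j$. The second integrates on $\{t\}\times\Sigma$ to
\[4\pi\deg\EE_t=4\pi\Bigl(\deg\EE+\sum_{t_j<t}\ord_{z_j}(\det\rho)\Bigr).\]
Since $\sum_j\ord_{z_j}(\det\rho)=0$, integration in $t$ gives (\ref{eqn:degree}). In general $\tr M(H)=\tr M(H_0)-\Delta u$, where $u=\log\det(H_0^{-1}H)=O(|\log R|)$, and $\int\chi_r\Delta u\,dv=\int u\Delta\chi_r\,dv=O(r|\log r|)$. This proves the claim.

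Applying the claim to $K$ gives the first assertion. Applying it to $K|_V$ gives the second, by (\ref{eqn:Gauss}) and monotone convergence for the term $\chi_r|D\pi_V|^2$.
\end{proof}

\begin{proposition}\label{prop:stable}
Let $(E,\nabla,\phi)$ solve (\ref{eqn:HEB}) with $|\phi|=O(1/R)$, and let $(\EE,\rho)$ be its bundle pair. Then $C=-\lambda/2$. Every invariant subbundle $\VV\neq0$ has $\mu_{\vec t}(\VV,\rho)\leq\mu_{\vec t}(\EE,\rho)$, with equality if and only if $V$ is preserved by $\nabla$ and $\phi$. The pair is $\vec t$-polystable, and it is $\vec t$-stable if and only if the solution is irreducible.
\end{proposition}

\begin{proof}
The metric is moderate and $\Theta=-2C-\lambda$ is constant, so $\Theta=0$ by Lemma \ref{lemma:degree}. Now (\ref{eqn:CW}) gives the inequality. Equality means $D\pi_V=0$, that is, $\nabla\pi_V=0$ and $[\phi,\pi_V]=0$. In that case $E=V\oplus V^\perp$ is a sum of solutions with the same constant $C$, hence the same slope, and polystability follows by induction on the rank.
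\end{proof}

\section{Equivalence between polystable pairs and monopoles}\label{sec:equivalence}
By Proposition \ref{prop:stable}, Theorem \ref{thm:main} is a consequence of the following statement.

\begin{theorem}\label{thm:main2}
The map $\HH$ is a bijection from isomorphism classes of HE-monopoles with weight $\vec k_j$ at $p_j$ to isomorphism classes of $\vec t$-polystable bundle pairs of type $\bbk$.
\end{theorem}

Existence is Proposition \ref{prop:surjective} and uniqueness is Proposition \ref{prop:injective}. Together they will also show that $\HH$ produces pairs of the stated type.

\begin{proposition}\label{prop:surjective}
Every $\vec t$-stable pair $(\EE,\rho)$ of type $\bbk$ is the image under $\HH$ of an HE-monopole with weight $\vec k_j$ at $p_j$.
\end{proposition}

\noindent\emph{Proof.}
Let $E$ be the holomorphic bundle on $Y$ defined by the pair, and let $H_0$ be a model metric. By Lemma \ref{lemma:local}, $R\Theta(H_0)$ is of class $\CC^{1,1}$. Choose $\eps_0>\sup|R\Theta(H_0)|$, and take as reference metric
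\[K=H_0\bigl(1-\eps_0^{-1}R\Theta(H_0)\bigr)^{-1}.\]
It is smooth on $Y$, of class $\CC^{1,1}$, and uniformly positive definite in the charts. Hence it is moderate, and $R\Theta(K)$ is bounded by Lemma \ref{lemma:local}. For $0<\eps\leq\eps_0$ we look for a regular metric $H$ with
\begin{equation}\label{eqn:path}
R\,\Theta(H)=\eps(1-h),\qquad h=K^{-1}H.
\end{equation}
By construction, $H_0$ is a solution for $\eps=\eps_0$. There are four steps.
\begin{itemize}
\item The set of $\eps$ for which there is a solution is open.
\item Stability bounds $h$ and $h^{-1}$ independently of $\eps$.
\item These bounds imply a bound in $\CC^{2,\gamma}$, so the path can be followed to $\eps=0$.
\item A regular metric has singularities of Dirac type.
\end{itemize}

\begin{lemma}\label{lemma:open}
The set of $\eps\in(0,\eps_0]$ for which (\ref{eqn:path}) has a regular solution is open.
\end{lemma}

\begin{proof}
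The form $HM(H)$ is Hermitian. So, by Lemma \ref{lemma:local}, $H\mapsto H\bigl(R\Theta(H)-\eps(1-h)\bigr)$ is a smooth map from uniformly positive Hermitian forms of class $\CC^{2,\gamma}$ to Hermitian forms of class $\CC^{0,\gamma}$. Its zeros are smooth on $Y$ by elliptic regularity. Let $H$ be a zero, and in this proof take $D'$, norms and adjoints with respect to $H$. By (\ref{eqn:change}), the derivative in the direction $Hs$, with $s$ self-adjoint, is $H\,Ls$, where
\[Ls=R\,D'^*D's+\eps hs.\]
In particular $L$ preserves self-adjointness. By the implicit function theorem, it suffices to show that $L\colon\CC^{2,\gamma}\to\CC^{0,\gamma}$ is bijective on self-adjoint endomorphisms. Consider on these the symmetric form
\[Q(s,s')=\re\int_Y\bigl(R\scp{D's,D's'}+\eps\scp{hs,s'}\bigr)d\nu.\]
It defines a norm equivalent to that of $\WW^{1,2}$. In a Hopf chart this follows from (\ref{eqn:norms}), as $Hs$ is a Hermitian matrix and so its $w$-derivatives are the adjoints of its $\bar w$-derivatives.

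If $s\in\CC^{2,\gamma}$, then $|D's|=O(R^{-1/2})$ by (\ref{eqn:norms}). The boundary terms on small spheres about the $p_j$ therefore tend to zero, and $\int\scp{Ls,s}d\nu=Q(s,s)$. So $L$ is injective.

Given $f\in\CC^{0,\gamma}$, the Riesz theorem yields $s\in\WW^{1,2}$ with $Q(s,s')=\int\scp{f,s'}d\nu$ for all $s'$. Then $Ls=f$ weakly on $Y$. In a chart, $L$ has the scalar principal part $-\sum(\re g^{lm})\del_l\del_m$ and lower-order coefficients in $C^{0,\gamma}$. The equation holds weakly across the origin of a Hopf chart, because test functions vanishing near a point are dense in $W^{1,2}_0$ of a four-ball. Applying the $L^p$ theory repeatedly to the entries of $s$, and then the Schauder theory, gives $s\in\CC^{2,\gamma}$.
\end{proof}

For the second step we need to recognise a weak subbundle. In higher dimension this is a difficult theorem \cite{UY,Popovici}. Here a variant of the classical construction of holomorphic frames is enough; see \cite{Sharp} for finer results on $\bar\del$-equations with $L^2$ coefficients.

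\begin{lemma}\label{lemma:weak}
Let $\pi\in W^{1,2}_{\rm loc}(Y,\End E)$ be an orthogonal projection with $(1-\pi)D\pi=0$. Then the image of $\pi$ agrees almost everywhere with the subbundle $V\subset E$ defined by a $\rho$-invariant holomorphic subbundle $\VV\subset\EE$.
\end{lemma}

\begin{proof}
The rank $\tr\pi$ is an integer-valued function in $W^{1,2}_{\rm loc}$, so it is constant. On almost every circle $S^1\times\{z\}$, the projection is absolutely continuous, and in a holomorphic frame its $t$-derivative satisfies $\dot\pi=\pi\dot\pi$, hence $\dot\pi\pi=0$. For a constant vector $v$, the function $y=(1-\pi)v$ then solves $\dot y=-\dot\pi y$, and vanishes identically if it vanishes once. Thus the image of $\pi$ is invariant under scattering along almost every circle. By Fubini's theorem, it remains to show that the image is a holomorphic subbundle on a slice $\{t\}\times\Sigma$, with $t>0$ small, on which $\pi\in W^{1,2}$ and $\beta:=\del_{\bar z}\pi$ satisfies $\beta=\pi\beta$.

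Take a small disc in the slice and rescale it to the unit disc. The norm $\|\beta\|_{L^2}$ is unchanged by rescaling, so we may suppose it as small as we like. The Cauchy transform $S$ is a right inverse of $\del_{\bar z}$, bounded from $L^{4/3}$ to $W^{1,4/3}\subset L^4$ on the disc. Hence $u\mapsto1-S(\beta u)$ is a contraction of the space of $L^4$ matrices. Its fixed point $u\in W^{1,4/3}$ satisfies $\del_{\bar z}u=-\beta u$. It is close to $1$ in $L^4$, and so is invertible on a set of positive measure. Now
\[\del_{\bar z}(\pi u)=\beta u-\pi\beta u=0,\]
so $\pi u$ is holomorphic by Weyl's lemma. Its rank is at most that of $\pi$, with equality on a set of positive measure and therefore off a discrete set. So $\pi u$ and $\pi$ have the same image almost everywhere. This image extends over the discrete set as a holomorphic subbundle: at each such point, divide the Pl\"ucker coordinates by their common zero. The local subbundles agree on overlaps and define $\VV$.
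\end{proof}

\begin{lemma}\label{lemma:C0}
There is a constant $c$ such that $c^{-1}\leq h\leq c$ for all regular solutions of (\ref{eqn:path}) with $0<\eps\leq\eps_0$.
\end{lemma}

\begin{proof}
Here $D'$, norms and adjoints refer to $K$, and $c$ denotes various positive constants independent of the solution and of $\eps$. Lemma \ref{lemma:degree}, applied to $H$, gives
\begin{equation}\label{eqn:normal}
\int_Y\tr(1-h)\,d\nu=0.
\end{equation}
By (\ref{eqn:trace}),
\[R\Delta\tr h\geq\tr\bigl(hR\Theta(K)\bigr)+\eps\tr(h^2-h)\geq-c\tr h,\]
so (\ref{eqn:mean}) and (\ref{eqn:normal}) give $h\leq c$. Exchanging $H$ and $K$ in (\ref{eqn:trace}) and using this bound, we also get
\[R\Delta\tr h^{-1}\geq\eps\tr(h^{-1}-1)-\tr\bigl(h^{-1}R\Theta(K)\bigr)\geq-c\tr h^{-1}.\]
Hence $\Lambda:=\sup\tr h^{-1}\leq c\int\tr h^{-1}d\nu$. Suppose that $\Lambda\to\infty$ along a sequence of solutions.

For $\sigma>0$ put $q=\sigma(\sigma+h)^{-1}$, so that $0<q<1$. At every point of $Y$ we have $\int_0^\infty\tr\bigl(q(1-q)\bigr)d\sigma/\sigma=n$. We can therefore choose, for each solution, a number $\sigma\in[\Lambda^{-1},1]$ such that
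\begin{equation}\label{eqn:almost}
\int_Y\tr\bigl(q(1-q)\bigr)d\nu\leq\frac{n\,\nu(Y)}{\log\Lambda}\longrightarrow0.
\end{equation}
For $\sigma$ in this range, $q\geq(1+\Lambda h)^{-1}\geq h^{-1}/(2\Lambda)$ and $1-q\geq h(1+h)^{-1}\geq h/c$. So
\begin{equation}\label{eqn:proper}
\int_Y\tr q\,d\nu\geq c^{-1},\qquad\int_Y\tr(1-q)\,d\nu\geq c^{-1}.
\end{equation}

We now pair (\ref{eqn:change}) with $q$. From $h=\sigma(q^{-1}-1)$ we get $h^{-1}D'h=-(1-q)^{-1}(D'q)q^{-1}$. Thus
\[\scp{h^{-1}D'h,D'q}=-|B|^2,\qquad\text{where $B$ is defined by}\quad D'q=(1-q)^{1/2}Bq^{1/2}.\]
Integration by parts produces no boundary terms, since $|D'h|=O(R^{-1/2})$ for each solution. We obtain the identity
\[\int_Y\tr\bigl(q\Theta(K)\bigr)dv-\int_Y|B|^2dv=\int_Y\tr\bigl(q\Theta(H)\bigr)dv=\eps\int_Y\tr\bigl(q(1-h)\bigr)d\nu.\]
By (\ref{eqn:normal}), the last integral is unchanged if $q$ is replaced by $q-\frac{\sigma}{1+\sigma}=\frac{1}{1+\sigma}q(1-h)$. It is therefore non-negative, and
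\begin{equation}\label{eqn:key}
\int_Y|B|^2dv\leq\int_Y\tr\bigl(q\Theta(K)\bigr)dv\leq c.
\end{equation}

As $|D'q|\leq|B|$, the endomorphisms $q$ are bounded in $W^{1,2}_{\rm loc}(Y)$. Along a subsequence, $q\to\pi$ almost everywhere and weakly in $W^{1,2}_{\rm loc}$, and $B\to B_\infty$ weakly in $L^2$. By (\ref{eqn:almost}) the limit $\pi$ is an orthogonal projection, and by (\ref{eqn:proper}) it is neither $0$ nor $1$. The equation defining $B$ passes to the limit and becomes $D'\pi=(1-\pi)B_\infty\pi$. Taking adjoints, we find $(1-\pi)D\pi=0$ and $|D\pi|\leq|B_\infty|$. By Lemma \ref{lemma:weak}, $\pi$ is the projection defined by a proper non-zero invariant subbundle $\VV$, and by (\ref{eqn:key}),
\[\int_Y|D\pi|^2dv\leq\int_Y\tr\bigl(\pi\Theta(K)\bigr)dv.\]
Then (\ref{eqn:CW}) gives $\mu_{\vec t}(\VV,\rho)\geq\mu_{\vec t}(\EE,\rho)$, which contradicts stability.
\end{proof}

The third step is local, and is the same in the two kinds of chart.

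\begin{lemma}\label{lemma:C2}
The regular solutions of (\ref{eqn:path}) with $0<\eps\leq\eps_0$ are bounded in $\CC^{2,\gamma}$.
\end{lemma}

\begin{proof}
In a chart, $H$ and $H^{-1}$ are uniformly bounded by Lemma \ref{lemma:C0}, and the equation reads
\begin{equation}\label{eqn:semilinear}
\sum(\re g^{lm})\del_l\del_mH=\sum g^{lm}\del_lH\,H^{-1}\del_mH-\sum b^m\del_mH-H\bigl(b^0+\lambda R+\eps(1-K^{-1}H)\bigr).
\end{equation}
Let $r(x)$ be the distance to the boundary of the chart. It suffices to bound $r|dH|$, for then the $L^p$ estimates bound $H$ locally in $C^{1,\gamma}$, and the Schauder estimates bound it locally in $C^{2,\gamma}$.

Suppose that the maximum of $r|dH|$ tends to infinity along a sequence of solutions. Let $x$ be a point where it is attained, and put $\ell=|dH(x)|$. The functions $y\mapsto H(x+y/\ell)$ have gradient of norm $1$ at the origin, and of norm at most $2$ on balls of radius $r(x)\ell/2\to\infty$. By (\ref{eqn:semilinear}) they are locally bounded in $W^{2,p}$ for all finite $p$. A subsequence thus converges in $C^1_{\rm loc}$ to a non-constant function $H\in W^{2,p}_{\rm loc}$ on $\R^3$ or $\R^4$, with $H$ and $H^{-1}$ bounded. In the limit the $g^{lm}$ are constant and the lower-order terms disappear. After a linear change of variables $g^{lm}+\bar g^{lm}=2\delta^{lm}$, and then
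\begin{align*}
\sum\del_l^2H&=\sum g^{lm}\del_lH\,H^{-1}\del_mH\geq0,\\
\sum\del_l^2(H^{-1})&=\sum\bar g^{lm}H^{-1}\del_lH\,H^{-1}\del_mH\,H^{-1}\geq0.
\end{align*}
So $v^*Hv$ and $v^*H^{-1}v$ are subharmonic for every vector $v$.

The averages of a bounded subharmonic function over the balls $B(0,s)$ tend to its supremum as $s\to\infty$. Indeed, its value at any point $y$ is at most its average over $B(y,s)$, which differs from that over $B(0,s)$ by $o(1)$. By polarisation, the averages of $H$ and $H^{-1}$ converge to matrices $A$ and $A'$ with $H\leq A$ and $H^{-1}\leq A'$ everywhere. The non-negative function $\tr(A-H)+\tr(A'-H^{-1})$ has averages tending to zero, so its infimum is zero and $A'=A^{-1}$. But then $H^{-1}\leq A^{-1}$ says that $H\geq A$. Thus $H=A$ is constant, a contradiction.
\end{proof}

By Lemmas \ref{lemma:C0} and \ref{lemma:C2} and the Arzel\`a--Ascoli theorem, the non-empty open set of Lemma \ref{lemma:open} is also closed, so it is all of $(0,\eps_0]$. Letting $\eps\to0$ along a subsequence, we obtain in the same way a regular metric $H$ with $\Theta(H)=0$. Through (\ref{eqn:Chern}) it defines a solution of (\ref{eqn:HEB}) with bundle pair $(\EE,\rho)$. Only the fourth step remains.

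\begin{lemma}\label{lemma:Dirac}
The connection and Higgs field of a regular metric satisfy the conditions of Definition \ref{def:Dirac} at $p_j$, with weight $\vec k_j$.
\end{lemma}

\begin{proof}
In the Hopf chart, $\psi=2iR\phi$ is given by (\ref{eqn:psi}). The vector field $\xi$ is holomorphic and vanishes at the origin, and $H$ is $C^2$. Hence $\psi(0)=-k$ and $\del_{\bar w_m}\psi=O(|w|)$. By (\ref{eqn:norms}), $D\psi$ is bounded. Since $\psi$ is self-adjoint, $\nabla(R\phi)=O(1)$.

The eigenvalues of $\psi$ are therefore Lipschitz functions of $(t,z)$, and equal $-k_a+O(R)$. Let $P_a$ be the spectral projection of $\psi$ for the eigenvalues near $-k_a$. As $\psi(0)=-k$, the vectors $P_ae_a$ form a frame near the origin, and those with different $k_a$ are orthogonal. Apply the Gram--Schmidt process within each group of equal $k_a$. We obtain a unitary frame $f_a$ in which $\psi=-k+O(R)$, that is, $\phi=ik/(2R)+O(1)$.

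The rotation $(w_1,w_2)\mapsto(e^{i\theta}w_1,e^{-i\theta}w_2)$ along the fibres of the Hopf map multiplies $e_a$, and hence $f_a$, by $e^{ik_a\theta}$. So
\[f^+_a=(w_1/|w_1|)^{-k_a}f_a,\qquad f^-_a=(w_2/|w_2|)^{k_a}f_a\]
descend to unitary frames on $U_+$ and $U_-$. They satisfy $f^-_a=(z/|z|)^{k_a}f^+_a$, and $\phi$ has the same expansion in them.
\end{proof}

This completes the proof of Proposition \ref{prop:surjective}.\qed

\medskip
Uniqueness requires no further analysis.

\begin{proposition}\label{prop:injective}
Two solutions of (\ref{eqn:HEB}) with Higgs fields of size $O(1/R)$ and with isomorphic bundle pairs are isomorphic.
\end{proposition}

\begin{proof}
Call the solutions $(E,\nabla,\phi)$ and $(E',\nabla',\phi')$. The isomorphism of pairs gives a holomorphic isomorphism $\tau\colon E\to E'$. By Proposition \ref{prop:stable} the two constants $C$ agree, so $E\oplus E'$ is again a solution. The graph of $\tau$ is a holomorphic subbundle with the same slope as $E\oplus E'$. By the same proposition, it is preserved by $\nabla\oplus\nabla'$ and $\phi\oplus\phi'$. This says that $\tau$ intertwines the connections and the Higgs fields. Then so do $\tau^*$ and the unitary map $\tau(\tau^*\tau)^{-1/2}$.
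\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Given a $\vec t$-polystable pair of any type, apply Proposition \ref{prop:surjective} to its stable summands. They have the same slope, so the resulting monopoles have the same constant $C$. Their direct sum is an HE-monopole that maps to the given pair, and its weights are the exponents of $\rho$.

Now take any HE-monopole with weights $\vec k_j$. By Proposition \ref{prop:stable} its bundle pair is $\vec t$-polystable, of some type $\bbk'$. We have just built a monopole with the same bundle pair and with weights given by $\bbk'$. The two monopoles are isomorphic by Proposition \ref{prop:injective}, so they have the same weights, and $\bbk'=\bbk$. Thus $\HH$ takes values in the $\vec t$-polystable pairs of type $\bbk$. It is surjective by the first paragraph and injective by Proposition \ref{prop:injective}.
\end{proof}

\begin{remark}
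The same argument shows that every solution of (\ref{eqn:HEB}) on $Y$ with $|\phi|=O(1/R)$ has singularities of Dirac type. For the Euclidean metric, Mochizuki and Yoshino \cite{MY} proved that this is true even locally.
\end{remark}

\end{document}
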